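\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\add}{{\rm add}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\non}{{\rm non}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\rest}{{\restriction}}
\newcommand{\leT}{\leq_{\rm T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Monotone hulls and the cofinal type of $\mathcal N$}
\author{Claude}
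\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an ideal $\cI$ narrow if there is $h:\cI\to\cI$ such that every
$\omega_1$--sequence in $\cI$ has terms $A_i\subseteq h(A_j)$ with $i<j$.
This is a property of the cofinal type of $\cI$. Assuming
$\cov(\cM)>\aleph_1$, we show that the null ideal has a monotone Borel hull
if and only if it is narrow. A hull on $\cN$ then yields a hull on $\cM$, and
it can be replaced by one with $\Sigma^0_3$ values. In ZFC, narrowness is
sufficient and a slightly weaker property is necessary. Next we show that all
sets of reals may have monotone $G_\delta$ hulls, with the continuum
arbitrarily large. This answers the main open question of Elekes and
M\'ath\'e.
\end{abstract}

\maketitle

\section{Introduction}
Elekes and M\'ath\'e \cite{EM} asked whether null sets can be covered by Borel
null sets so that larger sets receive larger covers. Balcerzak and Filipczak
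\cite{BF} studied the same question for meager sets. For both ideals the
answer is independent of ZFC. A monotone Borel hull on $\cI$ exists if
$\add(\cI)=\cof(\cI)$ (\cite[Theorem 2.4]{EM}, \cite[Proposition 7]{BF}).
More generally, by Ros{\l}anowski and Shelah \cite[Proposition 4.6]{RS}, it
exists if $\cI$ has an {\em mhg--base}. This is a basis of Borel sets in which
every $\omega_1$--sequence has terms $B_i\subseteq B_j$ with $i<j$.

The negative results of \cite{EM,BF,RS} rest on one observation: a hull turns
a witness for $\non(\cI)=\aleph_2$ into an increasing $\omega_2$--chain of
Borel sets. Such chains do not exist in the Cohen and random models (Kunen
\cite{Ku}), or in the creature model of \cite{RS}. The observation gives no
information when $\non(\cI)=\aleph_1$, or when long chains exist. This leaves
open what the existence of a hull depends on.

We show that for the null ideal it depends on the order $(\cN,\subseteq)$, and
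in fact only on its cofinal type. Say that an ideal $\cI$ is {\em narrow\/} if
\begin{enumerate}
\item[$(\circledast)$] there is $h:\cI\to\cI$ such that for every
$\langle A_i:i<\omega_1\rangle\subseteq\cI$ there are $i<j<\omega_1$ with
$A_i\subseteq h(A_j)$.
\end{enumerate}
No definability or monotonicity is required of $h$. Our main result (Theorems
\ref{suff} and \ref{nec}) is that
\begin{enumerate}
\item[$(\otimes)$] every narrow $\sigma$--ideal with a Borel basis has a
monotone Borel hull; and if $\cov(\cM)>\aleph_1$, then $\cN$ has a monotone
Borel hull if and only if $\cN$ is narrow.
\end{enumerate}
Thus, when $\cov(\cM)>\aleph_1$, a hull for measure produces a hull for
category, and hulls of unbounded Borel rank can be replaced by $\Sigma^0_3$
hulls (Corollary \ref{equiv}).

The equivalence also holds if $\cof(\cN)=\aleph_1$, since then both sides are
true. In the remaining case, $\cov(\cM)=\aleph_1<\cof(\cN)$, we do not obtain
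the full converse. We prove in ZFC that a hull on $\cN$ implies
$(\circledast)$ with $h(A_j)$ allowed to depend also on the index $j$. This
suffices to show that $\cN$ has no monotone Borel hull once there is a Luzin
or a Sierpi\'nski set of size $\aleph_2$. In particular, the random model
already has no monotone Borel hulls on $\cN$, $\cM$ and $\cN\cap\cM$, the
conclusion for which the model of \cite[Corollary 4.2]{RS} was built. We also
find that $\cN$ has no hull in the Hechler model, and that it has one in a
model of Cicho\'n's maximum (Corollary \ref{models}).
\medskip

The last section concerns sets of positive measure. Under CH, Elekes and
M\'ath\'e constructed monotone $F_{\sigma\delta\sigma}$ hulls for all
measurable sets. They close \cite{EM} with what they call their most important
open question: is this consistently possible with $G_\delta$ hulls? We show
that it is possible whenever $\cof(\cN)=\aleph_1$ (Theorem \ref{gdelta}), and
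that it is also consistent with $\add(\cN)=2^{\aleph_0}$ being arbitrarily
large (Theorem \ref{large}).
\medskip

\noindent{\bf Notation}\qquad We follow \cite{BJ} for cardinal invariants and
\cite{Ke} for descriptive set theory. In forcing, the stronger condition is
the larger one, and names carry a dot.

$\bullet$ $\cN$ and $\cM$ are the null and the meager ideal on $\can$, $\mu$
is the product measure, and $[\nu]$ is the basic clopen set determined by
$\nu\in{}^{<\omega}2$. Ideals are ordered by inclusion.

$\bullet$ $Q$ is the countable subgroup of $(\can,+)$ consisting of the
eventually zero sequences. A set $A$ is {\em invariant\/} if $A+Q=A$.

$\bullet$ ``$A$ is dense in $K$'' means that $A\cap K$ is dense in $K$.

\section{Background on cofinal types and null sets}

\begin{definition}
\begin{enumerate}
\item A {\em monotone Borel hull on an ideal\/} $\cI$ is a map $\psi$ from
$\cI$ to the Borel members of $\cI$ such that $A\subseteq\psi(A)$, and
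$A\subseteq A'$ implies $\psi(A)\subseteq\psi(A')$.
\item A monotone Borel hull on the measurable sets, or on all subsets of
$\can$, is defined in the same way, with the demand $\psi(A)\in\cI$ replaced
by $\mu(\psi(A))=\mu^*(A)$.
\end{enumerate}
If all values of $\psi$ lie in a class $\Gamma$, we call it a monotone
$\Gamma$ hull.
\end{definition}

A monotone Borel (or $G_\delta$) hull on the measurable sets gives one on all
sets, by composition with the closure in the density topology
\cite[Statement 3.2]{EM}.

\begin{definition}
Let $D,D'$ be partial orders.
\begin{enumerate}
\item $D$ is {\em narrow\/} if there is $h:D\to D$ such that for every
$\langle d_i:i<\omega_1\rangle\subseteq D$ there are $i<j$ with
$d_i\leq h(d_j)$.
\item $D$ is {\em almost narrow\/} if there is $h:D\times\omega_1\to D$ such
that for every $\langle d_i:i<\omega_1\rangle\subseteq D$ there are $i<j$ with
$d_i\leq h(d_j,j)$.
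\item $D\leT D'$ (the Tukey order) means that there are $f:D\to D'$ and
$g:D'\to D$ such that $f(d)\leq d'$ implies $d\leq g(d')$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{basic}
\begin{enumerate}
\item If $D\leT D'$ and $D'$ is narrow (almost narrow), then so is $D$.
\item Finite products of ordinals are narrow, and so are ideals with an
mhg--base. In particular, a $\sigma$--ideal with $\add(\cI)=\cof(\cI)$ is
narrow.
\item Let $\kappa$ be regular and uncountable. Suppose that
$\langle d_\xi:\xi<\kappa^+\rangle\subseteq D$ and
$|\{\xi:d_\xi\leq d\}|<\kappa$ for each $d\in D$. Then $D$ is not almost
narrow.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad If $h$ works for $D'$, use $g(h(f(d)))$, respectively
$g(h(f(d),j))$.

(2)\quad In a finite product of ordinals every infinite sequence has terms
$d_i\leq d_j$ with $i<j$, by Ramsey's theorem. Given an mhg--base, let $h(A)$
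be a member of it which includes $A$. If $\add(\cI)=\cof(\cI)$, then $\cI$ has
a well ordered basis and the same choice works.

(3)\quad Let $h:D\times\omega_1\to D$, and put
$s(\xi,j)=\{\zeta<\xi:d_\zeta\leq h(d_\xi,j)\}$. If $\xi$ has cofinality
$\kappa$, this set is bounded in $\xi$. By Fodor's lemma, for each
$j<\omega_1$ there are $\zeta_j<\kappa^+$ and an unbounded
$Z_j\subseteq\kappa^+$ such that $s(\xi,j)\subseteq\zeta_j$ for $\xi\in Z_j$.
Choose an increasing sequence $\xi_j\in Z_j$ ($j<\omega_1$) above
$\sup_j\zeta_j$. Then $d_{\xi_i}\nleq h(d_{\xi_j},j)$ whenever $i<j$.
\end{proof}

We will use the following form of the theorem of Bartoszy\'nski and of
Raisonnier and Stern.

\begin{theorem}[See {\cite{Ba,RaSt,Fr}}]\label{brs}
$\cM\leT\cN$.
\end{theorem}

The next lemma goes back to the proofs of that theorem. Let $\cG_0$ be the
family of invariant null $G_\delta$ sets. A non-empty compact
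$K\subseteq\can$ is {\em self-supporting\/} if $\mu(K\cap[\nu])>0$ whenever
$K\cap[\nu]\neq\emptyset$. Such a set is perfect, and every set of positive
measure includes one. For a self-supporting $K$ put
\[N_K=\bigcup\big\{\can\setminus\big((K\cap[\nu])+Q\big):
\nu\in{}^{<\omega}2,\ K\cap[\nu]\neq\emptyset\big\}.\]

\begin{lemma}\label{support}
\begin{enumerate}
\item $\cG_0$ is a basis of $\cN$.
\item If $K$ is self-supporting, then $N_K$ is null, and each $G\in\cG_0$ is
either dense in $K$ or included in $N_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad If $A$ is null and $G\supseteq A+Q$ is a null $G_\delta$ set, then
$A\subseteq\bigcap_{q\in Q}(G+q)\in\cG_0$.

(2)\quad By the zero--one law, $N_K$ is a countable union of null sets. If $G$
is not dense in $K$, then it misses some non-empty $K\cap[\nu]$. Being
invariant, it misses $(K\cap[\nu])+Q$.
\end{proof}

The last fact we need is well known. It also follows from Solecki's covering
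theorem \cite{So}.

\begin{lemma}\label{cover}
Assume $\cov(\cM)>\aleph_1$. If $G_i\subseteq\can$ are $G_\delta$ sets
($i<\omega_1$) and $E\supseteq\bigcap_{i<\omega_1}G_i$ is Borel, then
$\bigcap_{i<j}G_i\subseteq E$ for some $0<j<\omega_1$.
\end{lemma}

\begin{proof}
We may assume $E\neq\can$. Let $f$ map $\baire$ continuously onto
$\can\setminus E$. The $F_\sigma$ sets $X_i=f^{-1}[\can\setminus G_i]$ cover
$\baire$, and we must show that countably many of them do. Let $U$ be the
union of all basic open sets that are covered by countably many $X_i$. Then
$U$ is so covered too. Suppose that $P=\baire\setminus U$ is non-empty. The
Polish space $P$ is not a union of $\aleph_1$ nowhere dense sets. Hence there
are $i$ and a basic open $V$ with $\emptyset\neq V\cap P\subseteq X_i$. But
then $V\subseteq U\cup X_i$, so $V\subseteq U$, a contradiction.
\end{proof}

\section{Monotone hulls and narrow ideals}

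With an mhg--base one defines the hull of $A$ as the intersection of all basic
sets which include $A$ (see \cite[Proposition 4.6]{RS}). For a narrow ideal
this intersection need not be Borel. We will interleave a sequence of such
intersections with Borel sets.

\begin{lemma}\label{envelope}
Let $\cG$ be a family of Borel sets and let $H:\cG\to\cG$ satisfy
\begin{enumerate}
\item[$(\oplus)$] for every $\langle G_i:i<\omega_1\rangle\subseteq\cG$ there
is $0<j<\omega_1$ with $\bigcap_{i<j}G_i\subseteq H(G_j)$.
\end{enumerate}
Let $H^n$ be the $n$-th iterate of $H$, with $H^0$ the identity. For a set $A$
included in some member of $\cG$, put
\[C_n(A)=\bigcap\{H^n(G):A\subseteq G\in\cG\},\qquad
\psi(A)=\bigcup_{n<\omega}C_n(A).\]
Then:
\begin{enumerate}
\item[(a)] $\psi$ is monotone;
\item[(b)] $A\subseteq\psi(A)\subseteq\bigcup_nH^n(G)$ whenever
$A\subseteq G\in\cG$;
\item[(c)] $\psi(A)$ is a countable union of countable intersections of
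members of $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $C_n$ is monotone and $A\subseteq C_0(A)$, so (a) and (b) are clear. For
(c), note that
\begin{enumerate}
\item[$(*)$] every non-empty $\cX\subseteq\cG$ has a non-empty countable
subfamily $\cX_0$ such that $\bigcap\cX_0\subseteq H(G)$ for all $G\in\cX$.
\end{enumerate}
Otherwise we could recursively choose $G_j\in\cX$ with
$\bigcap_{i<j}G_i\nsubseteq H(G_j)$ for all $0<j<\omega_1$, contrary to
$(\oplus)$.

Apply $(*)$ to $\cX=\{H^n(G):A\subseteq G\in\cG\}$ and let
$E_n=\bigcap\cX_0$. Then
\[C_n(A)\subseteq E_n\subseteq C_{n+1}(A).\]
Hence $\psi(A)=\bigcup_nE_n$.
\end{proof}

\begin{theorem}\label{suff}
Every narrow $\sigma$--ideal $\cI$ with a Borel basis has a monotone Borel
hull. If $\cI$ has a basis of $\Pi^0_\xi$ sets, then it has a monotone
$\Sigma^0_{\xi+1}$ hull.
\end{theorem}

\begin{proof}
Let $h$ witness that $\cI$ is narrow, and let $\cG$ be the given basis. For
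$G\in\cG$ choose $H(G)\in\cG$ including $h(G)$. Then $(\oplus)$ holds, and the
map $\psi$ of Lemma \ref{envelope} is as required.
\end{proof}

We turn to the converse. When $\cov(\cM)=\aleph_1$, we cannot expect the Baire
category theorem to supply a point in $\aleph_1$ given $G_\delta$ sets. We
will enlarge these sets by the members of a tower, so that each point has to
meet only countably many demands. The next lemma is the main step. Its point
is that $\delta_0$ is fixed before $T$ and $\delta$ are given.

\begin{lemma}\label{key}
For $i<\omega_1$ let $K_i\subseteq\can$ be a non-empty perfect set and let
$G_i\subseteq\can$ be a $G_\delta$ set. Assume that $G_i$ is dense in $K_j$
whenever $i<j$, and that $E$ is a Borel set disjoint from every $K_j$. Then
there is $\delta_0<\omega_1$ with the following property. If a $G_\delta$ set
$T$ is dense in $K_j$ for all $j<\delta_0$, then
\[T\cap\bigcap_{i<\delta}G_i\nsubseteq E\qquad\mbox{for every }
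\delta<\omega_1.\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Polish space of continuous maps $\can\to\can$, with
uniform convergence. For each $j$ fix a homeomorphism $f_j$ of $\can$ onto
$K_j$. For a Borel $S\subseteq\can$ put
\[S^*=\{f\in\mathcal C:f^{-1}[S]\mbox{ is comeager in }\can\}.\]
This set is Borel by the Montgomery--Novikov theorem \cite[16.1]{Ke}. If $S$
is open, then
\[S^*=\bigcap_{\nu\in{}^{<\omega}2}\{f\in\mathcal C:
(\exists t\in[\nu])(f(t)\in S)\}\]
is $G_\delta$. The operation $S\mapsto S^*$ commutes with countable
intersections. Therefore
\begin{enumerate}
\item[$(*)_1$] if $S$ is $G_\delta$, then $S^*$ is $G_\delta$ in $\mathcal C$;
and $f_j\in S^*$ whenever such an $S$ is dense in $K_j$.
\end{enumerate}

The Borel set $Z=(\can\setminus E)^*$ contains every $f_j$. Equip $Z$ with a
Polish topology finer than the one inherited from $\mathcal C$ (see
\cite[13.1]{Ke}). Let $P$ consist of those $f\in Z$ such that each
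neighborhood of $f$ contains $f_j$ for uncountably many $j$. Then $P$ is
closed in $Z$. Since $Z$ is second countable, $f_j\in P$ for all but countably
many $j$. It follows that $P$ is a non-empty Polish space and
\begin{enumerate}
\item[$(*)_2$] for each $i<\omega_1$, the set $\{f_j:j>i\}\cap P$ is dense in
$P$.
\end{enumerate}
Using second countability again, choose $\delta_0<\omega_1$ such that
\begin{enumerate}
\item[$(*)_3$] $\{f_j:j<\delta_0\}\cap P$ is dense in $P$.
\end{enumerate}

Now let $T$ and $\delta$ be as in the statement. By $(*)_1$ and $(*)_2$, each
$G_i^*\cap P$ is a dense $G_\delta$ subset of $P$. By $(*)_1$ and $(*)_3$, so
is $T^*\cap P$. Hence there is
\[f\in P\cap T^*\cap\bigcap_{i<\delta}G_i^*.\]
As $f\in Z$, the preimages under $f$ of $\can\setminus E$, of $T$, and of the
sets $G_i$ ($i<\delta$) are all comeager. If $t$ lies in all of them, then
$f(t)\in\big(T\cap\bigcap_{i<\delta}G_i\big)\setminus E$.
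\end{proof}

\begin{theorem}\label{nec}
Suppose that $\cN$ has a monotone Borel hull.
\begin{enumerate}
\item If $\cov(\cM)>\aleph_1$, then $\cN$ is narrow.
\item In any case, $\cN$ is almost narrow.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be the hull. For $A\in\cN$ fix $G(A)\in\cG_0$ including $A$.
\medskip

\noindent(1)\quad For $A\in\cN$ choose a self-supporting set $K(A)$ disjoint
from $\psi(G(A))$, and put $h(A)=N_{K(A)}$. Given
$\langle A_i:i<\omega_1\rangle\subseteq\cN$, let
\[G_i=G(A_i),\qquad E=\psi\Big(\bigcap_{i<\omega_1}G_i\Big).\]
By Lemma \ref{cover} there is $j>0$ with $\bigcap_{i<j}G_i\subseteq E$. By
monotonicity $E\subseteq\psi(G_j)$, so $\bigcap_{i<j}G_i$ is disjoint from
$K(A_j)$. By the Baire category theorem in $K(A_j)$, some $G_i$ with $i<j$ is
not dense in $K(A_j)$. Lemma \ref{support}(2) now gives
$A_i\subseteq G_i\subseteq h(A_j)$.
\medskip

\noindent(2)\quad By (1) we may assume $\cov(\cM)=\aleph_1$, so that
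$\add(\cN)=\aleph_1$. Fix an increasing sequence
$\langle T_j:j<\omega_1\rangle\subseteq\cG_0$ whose union is not null. For
$A\in\cN$ and $j<\omega_1$ choose a self-supporting set $K(A,j)$ disjoint from
$\psi(G(A)\cup T_j)$, and put $h(A,j)=N_{K(A,j)}$.

Assume towards a contradiction that $\langle A_i:i<\omega_1\rangle\subseteq\cN$
and $A_i\nsubseteq h(A_j,j)$ for all $i<j$. Let $G_i=G(A_i)$ and
$K_j=K(A_j,j)$. By Lemma \ref{support}(2), $G_i$ is dense in $K_j$ whenever
$i<j$. Put
\[A^*=\bigcap_{j<\omega_1}(G_j\cup T_j),\qquad E=\psi(A^*).\]
By monotonicity $E\subseteq\psi(G_j\cup T_j)$, so $E$ misses every $K_j$. Let
$\delta_0$ be given by Lemma \ref{key}. The set $\bigcup_{j<\delta_0}N_{K_j}$
is null, so it fails to include some $T_\delta$. By Lemma \ref{support}(2),
this $T_\delta$ is dense in $K_j$ for all $j<\delta_0$. Consequently there is
\[x\in\Big(T_\delta\cap\bigcap_{i<\delta}G_i\Big)\setminus E.\]
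But $x\in G_j$ for $j<\delta$, and $x\in T_j$ for $j\geq\delta$. Thus
$x\in A^*\subseteq E$, a contradiction.
\end{proof}

\begin{corollary}\label{equiv}
Assume $\cov(\cM)>\aleph_1$ or $\cof(\cN)=\aleph_1$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $\cN$ has a monotone Borel hull.
\item[(b)] $\cN$ has a monotone $\Sigma^0_3$ hull.
\item[(c)] $\cN\cap\cM$ has a monotone Borel hull.
\item[(d)] Every $\sigma$--ideal $\cI\leT\cN$ with a Borel basis (in
particular $\cM$) has a monotone Borel hull.
\item[(e)] $\cN$ is narrow.
\end{enumerate}
In ZFC, {\rm (e)} implies the other statements, and each of them implies that
$\cN$ is almost narrow.
\end{corollary}

\begin{proof}
We first work in ZFC. Clause (e) implies (b) and (d) by Theorem \ref{suff} and
Proposition \ref{basic}(1). Clause (d) implies (c): by Theorem \ref{brs} it
gives hulls $\psi_\cN,\psi_\cM$ on both ideals, and
$A\mapsto\psi_\cN(A)\cap\psi_\cM(A)$ is a hull on $\cN\cap\cM$. Clearly (b)
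implies (a). To see that (c) implies (a), let $\psi$ be a hull on
$\cN\cap\cM$ and let $F$ be a meager Borel set of full measure. Then
$A\mapsto\psi(A\cap F)\cup(\can\setminus F)$ is a hull on $\cN$. By Theorem
\ref{nec}(2), (a) implies that $\cN$ is almost narrow.

Under the assumption of the corollary, (a) implies (e) by Theorem
\ref{nec}(1) or Proposition \ref{basic}(2).
\end{proof}

By Filipczak, Ros{\l}anowski and Shelah \cite{FRS}, a monotone Borel hull on
$\cM$ gives one on all sets with the Baire property. So these hulls also
follow from the statements in Corollary \ref{equiv}. The next corollary needs
no assumption on $\cov(\cM)$.

\begin{corollary}\label{zfc}
\begin{enumerate}
\item Suppose that $\kappa$ is regular and uncountable, and that there are
$\kappa^+$ null sets such that the union of any $\kappa$ of them is not null.
Then $\cN$ has no monotone Borel hull.
\item If there is a Luzin set or a Sierpi\'nski set of size $\aleph_2$, then
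$\cN$ has no monotone Borel hull.
\item Suppose that $\cN$ is Tukey equivalent to
$\prod_{k<n}[\lambda_k]^{<\kappa_k}$, where $n<\omega$, the $\kappa_k$ are
regular and uncountable, and $\kappa_k\leq\lambda_k$ are cardinals. Then
$\cN$ has a monotone Borel hull if and only if $\kappa_k=\lambda_k$ for all
$k<n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad Combine Theorem \ref{nec}(2) and Proposition \ref{basic}(3).

(2)\quad Apply (1) with $\kappa=\aleph_1$. For a Sierpi\'nski set use its
singletons. For a Luzin set $X$ use the sets $x+N$ ($x\in X$), where $N$ is
null and comeager. An uncountable $Y\subseteq X$ is non-meager, so it meets
every translate of $N$, and hence $Y+N=\can$.

(3)\quad If $\kappa_k=\lambda_k$ for all $k$, then
$\cN\leT\prod_{k<n}\kappa_k$, so $\cN$ is narrow and Theorem \ref{suff}
applies. If $\kappa_k<\lambda_k$, then the singletons show that
$[\lambda_k]^{<\kappa_k}$ is not almost narrow, by Proposition \ref{basic}(3).
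This order is Tukey below $\cN$, so Theorem \ref{nec}(2) applies.
\end{proof}

\begin{corollary}\label{models}
\begin{enumerate}
\item After adding $\aleph_2$ random reals to a model of {\rm CH}, none of
$\cN$, $\cM$, $\cN\cap\cM$ has a monotone Borel hull.
\item In the Hechler model $\cM$ has a monotone Borel hull, but $\cN$ and
$\cN\cap\cM$ do not.
\item It is consistent that $\cN$, $\cM$ and $\cN\cap\cM$ all have monotone
Borel hulls while the ten independent entries of Cicho\'n's diagram are
pairwise different.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall from the proof of Corollary \ref{equiv} that a hull on $\cN\cap\cM$
gives one on $\cN$.

(1)\quad The random reals form a Sierpi\'nski set of size $\aleph_2$, so
Corollary \ref{zfc}(2) applies. The statement about $\cM$ is the known
consequence of $\non(\cM)=\aleph_2$ and the absence of increasing
$\omega_2$--chains of Borel sets; see \cite[Section 1]{RS}.

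(2)\quad Here $\add(\cM)=\cof(\cM)=\aleph_2$, so $\cM$ has a hull. A finite
support iteration of length $\omega_2$ of non-trivial $\sigma$--centered
forcing notions adds $\aleph_2$ null sets such that every real belongs to all
but countably many of them (\cite{JS}; see also \cite[Section 2]{CM}). Apply
Corollary \ref{zfc}(1).

(3)\quad In the model of Goldstern, Kellner, Mej\'\i a and Shelah \cite{GKMS}
the ten entries are different, and $\cN$ is Tukey below a finite product of
regular cardinals (see Cardona and Mej\'\i a \cite[Section 5]{CM}). Hence
$\cN$ is narrow.
\end{proof}

The following questions are left open by our arguments.

\begin{problem}
Suppose that $\cov(\cM)=\aleph_1<\cof(\cN)$ and that $\cN$ has a monotone
Borel hull. Must $\cN$ be narrow?
\end{problem}

\begin{problem}
If $\cM$ has a monotone Borel hull, must it be almost narrow? If $\cN$ is
narrow, must it have a monotone $G_\delta$ hull?
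\end{problem}

\section{Monotone hulls for measurable sets}

The bound on the Borel class in Corollary \ref{equiv} extends to sets of
positive measure.

\begin{proposition}
Assume $\cov(\cM)>\aleph_1$. If the measurable sets have a monotone Borel
hull, then all subsets of $\can$ have a monotone $\Sigma^0_3$ hull.
\end{proposition}

\begin{proof}
Let $\varphi$ be a monotone Borel hull on all sets, and let $\cG$ be the
family of all $G_\delta$ sets. For $G\in\cG$ choose a $G_\delta$ set
$H(G)\supseteq\varphi(G)$ of measure $\mu(G)$. Given
$\langle G_i:i<\omega_1\rangle\subseteq\cG$, Lemma \ref{cover} provides $j>0$
with
\[\bigcap_{i<j}G_i\subseteq\varphi\Big(\bigcap_{i<\omega_1}G_i\Big)
\subseteq\varphi(G_j)\subseteq H(G_j).\]
So Lemma \ref{envelope} applies, and gives a monotone map $\psi$ with
$\Sigma^0_3$ values. Given $A$, take a $G_\delta$ set $G\supseteq A$ with
$\mu(G)=\mu^*(A)$. The sets $H^n(G)$ increase and all have measure $\mu(G)$,
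so $\mu(\psi(A))=\mu^*(A)$.
\end{proof}

To get $G_\delta$ hulls we use suitable families of compact sets. The
arguments below work equally well in $[0,1]$, the setting of \cite{EM}, with
finite unions of rational intervals in place of clopen sets.

\begin{lemma}\label{dense}
Let $\cK$ be a family of compact sets of positive measure such that
\begin{enumerate}
\item[(a)] every measurable set of positive measure includes a member of
$\cK$, and
\item[(b)] for every measurable $B$, the set
$\bigcup\{K\in\cK:K\subseteq B\}$ is $F_\sigma$.
\end{enumerate}
Then all subsets of $\can$ have a monotone $G_\delta$ hull.
\end{lemma}

\begin{proof}
It is enough to treat measurable sets $A$. Put
\[\psi(A)=\can\setminus\bigcup\{K\in\cK:K\cap A=\emptyset\}.\]
This map is monotone, $A\subseteq\psi(A)$, and $\psi(A)$ is $G_\delta$ by (b).
The set $\psi(A)\setminus A$ includes no member of $\cK$, so it is null by
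(a).
\end{proof}

\begin{theorem}\label{gdelta}
If $\cof(\cN)=\aleph_1$, in particular under {\rm CH}, then all subsets of
$\can$ have a monotone $G_\delta$ hull.
\end{theorem}

\begin{proof}
Let $\{N_\alpha:\alpha<\omega_1\}$ be a basis of $\cN$. By Cicho\'n,
Kamburelis and Pawlikowski \cite{CKP}, the measure algebra has a dense subset
of size $\cof(\cN)$. So there are Borel sets $D_\xi$ ($\xi<\omega_1$) of
positive measure such that each set of positive measure includes one of them
up to a null set. For $\xi,\alpha<\omega_1$ choose a compact set of positive
measure
\[K_{\xi,\alpha}\subseteq D_\xi\setminus
\bigcup\{N_\beta:\beta\leq\max(\xi,\alpha)\},\]
and let $\cK$ consist of these sets. If
$D_\xi\setminus B\subseteq N_\alpha$, then $K_{\xi,\alpha}\subseteq B$. Thus
\ref{dense}(a) holds. Also, each null set meets only countably many members of
$\cK$.

Let $B$ be measurable. Among the countable unions of members of $\cK$ included
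in $B$, choose one of maximal measure and call it $C$. By \ref{dense}(a),
$B\setminus C$ is null. So all but countably many of the sets $K\in\cK$ with
$K\subseteq B$ are included in $C$. This gives \ref{dense}(b).
\end{proof}

The assumption $\cof(\cN)=\aleph_1$ is not necessary. We will force a family
$\cK$ which has no uncountable set of pairwise $\subseteq$--incomparable
members. Uncountable families of subsets of $\omega$ with this property were
constructed under CH by van Douwen and Kunen \cite{vDK}. Our forcing is the
version of the amoeba forcing in which the lower bound on the measure may be
raised.

\begin{theorem}\label{large}
Let $\kappa$ be a regular uncountable cardinal with
$\kappa^{\aleph_0}=\kappa$. There is a ccc forcing extension in which
$\add(\cN)=2^{\aleph_0}=\kappa$ and all subsets of $\can$ have a monotone
$G_\delta$ hull.
\end{theorem}

\begin{proof}
A condition in $\bbA$ is a pair $(F,\varepsilon)$, where $F\subseteq\can$ is
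compact and $\varepsilon$ is a rational with $0<\varepsilon<\mu(F)$. We let
\[(F,\varepsilon)\leq(F',\varepsilon')\quad\Leftrightarrow\quad
F'\subseteq F\ \&\ \varepsilon'\geq\varepsilon.\]
Let $K$ be the intersection of the first coordinates of a generic filter. This
is a directed intersection of compact sets, so
\begin{enumerate}
\item[$(\circledast)_1$] $(F,\varepsilon)$ forces that $K\subseteq F$ and
$\mu(K)\geq\varepsilon$.
\end{enumerate}
By density, $K$ is disjoint from every Borel null set coded in the ground
model. Hence the null set $\can\setminus(K+Q)$ includes all of these.

Say that $(F,\varepsilon)$ {\em has type\/} $(C,\varepsilon)$ if $C$ is clopen
and
\[\mu(F\triangle C)<\tfrac14(\mu(C)-\varepsilon).\]
Every condition has a type, and there are countably many types. Also,
\begin{enumerate}
\item[$(\circledast)_2$] if $(F,\varepsilon)$ and $(F',\varepsilon)$ have the
same type, then $(F\cap F',\varepsilon)$ is a common extension of them.
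\end{enumerate}
So $\bbA$ is $\sigma$--linked.

Let $\langle\bbP_\xi:\xi\leq\kappa\rangle$ be the finite support iteration of
$\bbA$, and let $K_\xi$ be the compact set added at stage $\xi$. Every real
appears at a stage below $\kappa$, and $\bbP_\kappa$ forces
$\add(\cN)=2^{\aleph_0}=\kappa$. We check that $\cK=\{K_\xi:\xi<\kappa\}$
satisfies the assumptions of Lemma \ref{dense}.

Let $\dot F$ be a $\bbP_\zeta$--name for a compact set of positive measure.
Any condition can be extended at a coordinate $\xi\geq\zeta$ outside its
support so as to force $K_\xi\subseteq\dot F$. This gives \ref{dense}(a). For
(b) we show that in the extension
\begin{enumerate}
\item[$(\circledast)_3$] for every
$\langle\xi_i:i<\omega_1\rangle\subseteq\kappa$ there are $i<j$ with
$K_{\xi_j}\subseteq K_{\xi_i}$.
\end{enumerate}
It follows from $(\circledast)_3$ that each subfamily of $\cK$ has a countable
subfamily with the same union, which is more than we need.

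Suppose that $p$ forces $\langle\dot\xi_i:i<\omega_1\rangle$ to be a
counterexample to $(\circledast)_3$. Call a condition $q$ {\em typed\/} if for
each $\xi$ in its support there is a type which $q\rest\xi$ forces $q(\xi)$ to
have. By induction on the maximum of the support, the typed conditions are
dense. For $i<\omega_1$ choose a typed $p_i\geq p$ which forces
$\dot\xi_i=\xi_i$, with $\xi_i$ in the support of $p_i$. Passing to an
uncountable set of indices, we may assume that:
\begin{itemize}
\item the supports form a $\Delta$--system with root $r$;
\item for $\xi\in r$, the type of $p_i(\xi)$ does not depend on $i$;
\item $p_i(\xi_i)=(\dot F_i,\varepsilon)$ has type $(C,\varepsilon)$, where
$C$ and $\varepsilon$ do not depend on $i$.
\end{itemize}
By $(\circledast)_2$ these conditions are pairwise compatible. So the $\xi_i$
are distinct, by the choice of $p$. Pick $i<j$ with $\xi_i<\xi_j$ and
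$\xi_i,\xi_j\notin r$. Then $\xi_i$ is outside the support of $p_j$, and
$\xi_j$ is outside the support of $p_i$.

Put $\eta=\frac14(\mu(C)-\varepsilon)$. We define $q\geq p_i,p_j$ by recursion
on coordinates. On $r$ use $(\circledast)_2$. At the other coordinates, except
$\xi_i$ and $\xi_j$, copy $p_i$ or $p_j$. Finally, let
\[q(\xi_i)=(\dot F_i,\ \mu(C)-\eta),\qquad
q(\xi_j)=(\dot F_j\cap\dot K_{\xi_i},\ \varepsilon).\]
The first pair is forced to be a condition extending $p_i(\xi_i)$, because
$\mu(\dot F_i)>\mu(C)-\eta>\varepsilon$. For the second, $(\circledast)_1$
shows that $q\rest\xi_j$ forces $\dot K_{\xi_i}\subseteq\dot F_i$ and
\[\mu(\dot F_j\cap\dot K_{\xi_i})\geq
\mu(\dot K_{\xi_i})-\mu(\dot F_i\triangle\dot F_j)>\mu(C)-3\eta>\varepsilon.\]
Thus $q$ is a condition. It extends $p_i$ and $p_j$ and forces
$\dot K_{\xi_j}\subseteq\dot K_{\xi_i}$, contradicting the choice of $p$.
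\end{proof}

\end{document}
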